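# Soliton resolution for the Boussinesq equation on the whole line, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells proved soliton resolution for $u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}$ away from the directions $x/t=0,\pm1/\sqrt3,\pm1$, and conjectured that it also holds in the transition zones around these directions. We prove this conjecture under the same assumptions. The solution is a sum of solitons and breathers with explicit constant parameters, plus a remainder whose $L^\infty(\mathbb R)$ norm has exact order $t^{-1/2}$. Near the wave fronts $|x|=t$ we obtain a stronger bound.

## 1. Introduction

### 1.1. Setting and previous results

Consider
$$u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx},\qquad u(\cdot,0)=u_0,\quad u_t(\cdot,0)=u_1,\tag{1.1}$$
with real Schwartz data and $\int u_1=0$. Let $\omega=e^{2\pi i/3}$. We use the scattering matrices $s,s^A$, the reflection coefficients $r_1=s_{12}/s_{11}$ and $r_2=s^A_{12}/s^A_{11}$, the zero set $\mathsf Z$ of $s_{11}$, and the residue constants $c_{k_0}$ of [1, §2]. Our hypotheses are exactly those of [1, §2.3], which we summarize.

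1. The zeros of $s_{11}$ are simple, finite in number and off the jump contour, and
$$\mathsf Z\subset\{|k|>1,\ 0\le\arg k<\tfrac\pi6\}\cup\{0<|k|<1,\ \pi\le\arg k<\tfrac{7\pi}6\}.$$
At nonreal $k_0\in\mathsf Z$ we have $s^A_{22}(k_0)\neq0$. At real $k_0\in\mathsf Z$ we have $i(\omega^2k_0^2-\omega)c_{k_0}\ge0$.
2. The matrices $s,s^A$ behave generically at $k=\pm1$. In particular, $s_{11}$ has simple poles there.
3. There are no unstable modes: $r_1=0$ on the segment $[0,i]$.

Under these hypotheses the solution is global [3]. We discard any $k_0$ with $c_{k_0}=0$.

Write $\zeta=x/t$. The best previous results known to me are all due to Charlier and Lenells.

- The main theorem of [1] gives a modulated multi-soliton plus radiation of order $t^{-1/2}$, for $\zeta$ in compact subsets of $(1,\infty)$.
- Compact subsets of $(1/\sqrt3,1)$ are treated in [5].
- For solitonless data, [4] treats large $\zeta$, [6] treats compact subsets of $(0,1/\sqrt3)$, and [2] treats the Painlevé region $|x-t|\le Ct^{1/3}$, where $u$ has order $t^{-2/3}$.

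In [1, §1.1] it is concluded that soliton resolution holds when $\zeta$ stays away from $0,\pm1/\sqrt3,\pm1$. The remaining zones are left open there. They include a conjectured collisionless shock region [2].

### 1.2. The result

Put
$$p_j(k)=\tfrac12\big(\omega^jk+(\omega^jk)^{-1}\big),\qquad \varphi(p)=\frac{xp+tp^2}{\sqrt3},\qquad e(q,p)=e^{i(\varphi(q)-\varphi(p))}.$$
We encode the discrete data by triples $(P_\nu,Q_\nu,\kappa_\nu)$.

- A real $k_0\in\mathsf Z$ gives the triple $\big(p_2(k_0),\,p_1(k_0),\,c_{k_0}p_2'(k_0)\big)$.
- A nonreal $k_0\in\mathsf Z$ gives two triples: $(P,Q,\kappa)=\big(p_3(k_0),\,p_1(k_0),\,c_{k_0}p_3'(k_0)\big)$ and $(\bar Q,\bar P,-\bar\kappa)$.

The velocity of a triple is $\zeta_\nu=-\operatorname{Im}(Q_\nu^2-P_\nu^2)/\operatorname{Im}(Q_\nu-P_\nu)$. It satisfies $|\zeta_\nu|>1$ [1, Remark 2.4]. Let $\mathcal V$ be the set of these velocities. For $c\in\mathcal V$ and $\zeta_\nu=c$, set
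$$B_c(p)=\prod_{\zeta_\mu>c}\frac{p-Q_\mu}{p-P_\mu},\qquad 
\kappa_\nu^+=\kappa_\nu\,\frac{\delta_c(Q_\nu)B_c(Q_\nu)}{\delta_c(P_\nu)B_c(P_\nu)},$$
where $\delta_c$ is the explicit function of the reflection data defined in (5.3). Let
$$u_c(x,t)=6\,\partial_x^2\log\det\Big(I-\Big[\frac{\kappa_\mu^+\,e(Q_\mu,P_\mu)}{Q_\mu-P_\nu}\Big]_{\zeta_\mu=\zeta_\nu=c}\Big).\tag{1.2}$$
This is an exact solution of the Boussinesq equation with velocity $c$. It is a soliton, a breather, or a bound state of these if several velocities coincide. For a single real zero, with $b=\operatorname{Im}Q_\nu$, it equals
$$2b^2\operatorname{sech}^2\Big(\frac b{\sqrt3}(x-ct)-\frac12\log\frac{i\kappa^+_\nu}{2b}\Big).$$

**Theorem.** *Assume hypotheses 1–3 and let $0<\epsilon<1/4$. There are $C$ and $t_0$ such that, for all $t\ge t_0$ and all $x\in\mathbb R$,*
$$\Big|u(x,t)-\sum_{c\in\mathcal V}u_c(x,t)\Big|\le \frac{C}{\sqrt t}\,\min\Big\{1,\ \Big|\frac{|x|}t-1\Big|+t^{-2/3}\Big\}^{1/4-\epsilon}.\tag{1.3}$$
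*Moreover, for $t\ge t_0$,*
$$C^{-1}t^{-1/2}\le\Big\|u(\cdot,t)-\sum_{c\in\mathcal V}u_c(\cdot,t)\Big\|_{L^\infty(\mathbb R)}\le Ct^{-1/2}.\tag{1.4}$$

The theorem excludes no direction, and its rate is sharp for every admissible initial datum. For $||x|-t|\le t^{1/3}(\log t)^A$ it gives $u=O(t^{-2/3+\epsilon})$, which matches the Painlevé order up to $\epsilon$. We do not compute the profile of the remainder. In the interior of the sectors, that is the subject of the papers above.

The factor $B_c$ is the usual shift caused by faster solitons. It is absent from Theorem 2.5 of the arXiv version of [1] used here, although it is needed already for pure two-solitons. We do not use that theorem.

### 1.3. Method

We rewrite the Riemann–Hilbert (RH) problem as a scalar nonlocal problem with a positive jump operator. Positivity gives an error bound that is *quadratic* in the residuals of two test functions, and whose constant is unaffected by the degeneration of the jump. We can therefore make the test functions vanish at all saddle points and singular points. No local parametrix is needed.

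Several ingredients have well-known antecedents. Scalar nonlocal problems occur in [7, 8]. The energy estimate is a quantitative form of the vanishing lemma [2, 9, 10], and (3.1) is a version of the bilinear identity of KP theory. The function $\delta$ and the use of analytic approximation go back to Deift and Zhou [11]; our Hardy space version is in the spirit of [12, 13]. A different way of avoiding parametrices by a priori bounds appears in [14].

Constants in $\lesssim$ and $\asymp$ may depend on the data, on $\epsilon$ and on the order of a derivative, but never on $(x,t)$. Qualitative $O$-terms as $p\to\infty$, or as $p$ tends to a singular point, may depend on $(x,t)$. Throughout, $t$ is large.

## 2. A scalar problem with positive jump

### 2.1. Quoted facts

We use the following facts from [3, Theorems 2.3, 2.6, 2.11], as recalled in [1, §§3–4].

**(F1)** The function $r_1$ is smooth on the unit circle and on $-i[1,\infty)$. It decays rapidly with its derivatives, and $r_1(\omega)\ne0$. On the circle and on $(0,-i)$, away from poles,
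$$r_2(k)=\frac{\omega^2-k^2}{1-\omega^2k^2}\,\overline{r_1(1/\bar k)}=\frac{p_2'(k)}{p_1'(k)}\,\overline{r_1(1/\bar k)}.\tag{2.1}$$
On the circle,
$$r_1(\tfrac1{\omega k})+r_2(\omega k)+r_1(\omega^2k)\,r_2(\tfrac1k)=0.\tag{2.2}$$

**(F2)** For each $(x,t)$ there is a row vector $n(k)=(1,1,1)+O(1/k)$, meromorphic off the unit circle and the rays $\arg k\in\frac\pi6+\frac\pi3\mathbb Z$. Its boundary values are continuous away from the intersection points of this contour, and it is bounded near those points. It satisfies
$$n_1(k)=n_3(\omega k),\qquad n_2(k)=n_3(\omega^2k),\qquad n_3(1/k)=n_3(k).$$
The limit $\lim_{k\to\infty}k(n_3-1)$ is smooth in $(x,t)$, and $u=-i\sqrt3\,\partial_x\lim_{k\to\infty}k(n_3-1)$.

*Rays.* In $|k|>1$, the entry $n_3$ jumps only on the rays $\arg k=5\pi/6$ and $\arg k=-\pi/6$. Orient them outwards. The jump $[n_3]$, left value minus right value, is $e(p_2,p_3)n_2$ times $-r_1(\omega k)$ on the first ray and times $-r_2(1/(\omega k))$ on the second.

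*Poles.* Up to the symmetries, the only poles are simple ones with the following residues.

- At real $k_0\in\mathsf Z$: $\operatorname{Res}n_2=c_{k_0}e(p_1,p_2)n_1$.
- At nonreal $k_0\in\mathsf Z$: $\operatorname{Res}n_3=c_{k_0}e(p_1,p_3)n_1$.
- At the conjugate $\bar k_0$ of a nonreal $k_0\in\mathsf Z$: $\operatorname{Res}n_2=d_{k_0}e(p_3,p_2)n_3$, where $d_{k_0}=\frac{\bar k_0^2-1}{\omega^2(\omega^2-\bar k_0^2)}\bar c_{k_0}$.

*Circle.* Let $k=e^{i\alpha}$. Denote the values of $r_1$ at $k,\ \omega k,\ \omega^2k,\ 1/k,\ \omega/k$ by $r_{12},r_{23},r_{31},r_{21},r_{13}$. Denote the corresponding values of $r_2$ by $\hat r_{ij}$, and put $F=1+r_{23}\hat r_{23}+r_{21}\hat r_{21}$. Let $v_{ij}=v^0_{ij}\,e(p_i,p_j)$. For $0<\alpha<\pi/6$ we have $n_{\rm in}=n_{\rm out}v$, with
$$v^0=\begin{pmatrix}1+r_{12}\hat r_{12}+r_{13}\hat r_{13}&r_{12}&r_{13}-r_{12}r_{23}\\ \hat r_{12}&1&-r_{23}\\ \hat r_{13}-\hat r_{12}\hat r_{23}&-\hat r_{23}&1+r_{23}\hat r_{23}\end{pmatrix}.$$
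For $\pi/6<\alpha<\pi/3$ we have $n_{\rm out}=n_{\rm in}v$, with
$$v^0=\begin{pmatrix}1+r_{31}\hat r_{31}&\hat r_{21}-\hat r_{23}\hat r_{31}&-\hat r_{31}\\ r_{21}-r_{23}r_{31}&F&r_{23}\\-r_{31}&\hat r_{23}&1\end{pmatrix}.$$

**(F3)** On the unit circle, away from the sixth roots of unity, $s$ is continuous and $s^A_{11}=\overline{s_{11}}$ [2]. Also $s(s^A)^T=I$, because the Jost matrices defining $s$ and $s^A$ solve adjoint equations with the same normalization. Finally, $k\mapsto\omega/k$ fixes $p_1$ and swaps $p_2,p_3$, so it swaps the indices $2,3$ in both $s$ and $s^A$.

### 2.2. Scalar form

Define $m$ by $m(p_3(k))=n_3(k)$. Then $n_j=m(p_j)$. The numbers $p_1,p_2,p_3$ are the roots of
$$T(p):=4p^3-3p=\lambda,\qquad\lambda=\tfrac12(k^3+k^{-3}).$$

The two rays carrying a jump become the curves $\gamma^\pm=\{\pm\xi(s):s>0\}$, where $\xi(s)=-\sqrt{3/4+3s^2}+is$. They lie in $T^{-1}(i\mathbb R)$. On them,
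$$[m](p)=\beta(p)\,m(-\bar p),\tag{2.3}$$
where $\beta(p)$ is $e(-\bar p,p)$ times the coefficient given in (F2). By (2.1), and because $\operatorname{Im}(\bar\xi^2-\xi^2)\ge2\sqrt3\,s$,
$$\beta(-\xi)\,\xi'=-\overline{\beta(\xi)\,\xi'},\qquad|\beta(\pm\xi(s))|\lesssim e^{-2ts}.\tag{2.4}$$

Since $d_{k_0}p_2'(\bar k_0)=-\overline{c_{k_0}p_3'(k_0)}$, the residue conditions become
$$\operatorname*{Res}_{p=P_\nu}m=E^0_\nu\,m(Q_\nu),\qquad E^0_\nu=\kappa_\nu\, e(Q_\nu,P_\nu).\tag{2.5}$$
The map $(P,Q,\kappa)\mapsto(\bar Q,\bar P,-\bar\kappa)$ defines an involution $\nu\mapsto\nu^*$, and $E^0_{\nu^*}=-\overline{E^0_\nu}$. Hypothesis 1 gives the following.

- If $\nu=\nu^*$, then $\operatorname{Im}Q_\nu>0$ and $iE^0_\nu>0$.
- If $\nu\ne\nu^*$, then $P_\nu$ and $Q_\nu$ lie in the same open half-plane, upper or lower.
- In all cases $\operatorname{Im}Q_\nu>\operatorname{Im}P_\nu$.

Different triples have different values of $\lambda$, and none of these is purely imaginary. Hence the points $P_\nu,Q_\nu$ are all distinct and avoid $\mathbb R\cup T^{-1}(i\mathbb R)$.

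The jump (2.3) and its derivative decay exponentially. The Cauchy representation of $m$ therefore gives, uniformly in $\arg p$,
$$m=1+\frac{m_1}p+\frac{m_2}{p^2}+O(|p|^{-3}),\qquad u=-2i\sqrt3\,\partial_xm_1.\tag{2.6}$$

For functions on the real fibre $\{p\in\mathbb R:T(p)=\lambda\}$, put
$$(f,g)_\lambda=\sum_{T(p)=\lambda}\frac{f(p)\overline{g(p)}}{|T'(p)|},\qquad |f|_\lambda^2=(f,f)_\lambda .$$
Then $\int(f,g)_\lambda\,d\lambda=\int f\bar g\,dp$. The fibre has three points if $|\lambda|<1$ and one point if $|\lambda|>1$.

Write $\lambda=\cos3\alpha$. Let $\mathcal R$ be the ring of functions which, after multiplication by a power of $\sin3\alpha$, are smooth in $\alpha$ on each of $[0,\frac\pi6]$ and $[\frac\pi6,\frac\pi3]$. By Taylor's theorem, an element of $\mathcal R$ that is bounded below by a positive multiple of a power of $\sin3\alpha$ is invertible in $\mathcal R$.

From now on, subscripts $\pm$ denote boundary values on $\mathbb R$ from above and below.

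**Lemma 1.** *On each fibre with $\lambda\neq0,\pm1$ we have $m_+=Vm_-$, where $V=e^{-i\varphi}V_0(\lambda)e^{i\varphi}$. The matrix $V_0$ is independent of $(x,t)$, and it is self-adjoint and positive for $(\cdot,\cdot)_\lambda$. It equals $1$ for $|\lambda|>1$. For $|\lambda|<1$ its entries lie in $\mathcal R$, its principal minors are positive units of $\mathcal R$, and $\|V_0^{\pm1}\|\lesssim(1-\lambda^2)^{-K_0}$ for some positive integer $K_0$.*

*Proof.* For $0<\alpha<\pi/3$ we have $p_1<p_2<p_3$. Put $J_j=1/T'(p_j)=dp_j/d\lambda$, so that $J_1,J_3>0>J_2$. By (2.1), $\hat r_{ij}=(J_j/J_i)\overline{r_{ij}}$. Hence $v^0J$ is Hermitian on both arcs, where $J=\operatorname{diag}(J_j)$.

The $(1,1)$ entry of $s(s^A)^T=I$ at the point $\omega k$ gives, by (F3), $F=|s_{11}(\omega k)|^{-2}$. By hypothesis 2 and (F3), $s_{11}$ has simple poles at $\omega$ and $-1$. Thus $F\asymp\sin^23\alpha$.

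Let $M$ be the principal minor of $v^0$ with indices $\{1,3\}$. On the second arc, $M=v^0_{33}=1$ and $v^0_{22}=F$. On the first arc, $v^0_{22}=1$, $v^0_{33}\ge F$, and
$$M=1+r_{23}\hat r_{23}+(r_{12}+r_{13}\hat r_{23})(\hat r_{12}+r_{23}\hat r_{13})=F.$$
Here we used (2.2) at $1/(\omega k)$ and at $\omega^2k$, which shows that the two brackets equal $-\hat r_{21}$ and $-r_{21}$.

The exterior of the circle corresponds to the upper side of $\mathbb R$ at $p_1,p_3$ and to the lower side at $p_2$. So the jump relation says that the two vectors $e^{i\varphi}m_\pm$ are, in some order,
$$X'=(X_1,Y_2,X_3)\quad\text{and}\quad X''=(Y_1,X_2,Y_3),\qquad\text{where }Y=Xv^0.$$
The maps $X\mapsto X'$ and $X\mapsto X''$ have determinants $v^0_{22}$ and $M$, which are units of $\mathcal R$. This defines $V_0$, and shows that $V_0^{\pm1}$ have entries in $\mathcal R$. Since $v^0J$ is Hermitian,
$$(X',X'')_\lambda=\sum_{i,j\in\{1,3\}}X_i(v^0J)_{ij}\overline{X_j}+|J_2|\,v^0_{22}\,|X_2|^2 .$$
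This form is real and positive definite, so $V_0$ is self-adjoint and positive. The norm bounds follow from membership in $\mathcal R$. They bound each principal minor below by a power of $\sin3\alpha$. ∎

We write $|f|_{V^{\pm1}}^2=(V^{\pm1}f,f)_\lambda$ and $\|f\|^2_{V^{\pm1}}=\int|f|^2_{V^{\pm1}}\,d\lambda$.

## 3. The a priori estimate

Call $f$ *admissible* if it has the following properties.

- It is meromorphic off $\mathbb R\cup\gamma^+\cup\gamma^-$, with at most simple poles at the $P_\nu$ and no other poles.
- Its boundary values are continuous, except at finitely many real points near which $f$ grows at most logarithmically.
- It satisfies (2.3) and (2.5).

The *residual* of $f$ is $Rf=f_+-Vf_-$. Thus $m$ is admissible and $Rm=0$. Put $g^*(p)=\overline{g(\bar p)}$, and let $\{f,g\}$ be the coefficient of $1/p$ in $fg^*$ at infinity, when it exists.

**Lemma 2.** *If $f,g$ are admissible and $r$ is large, then*
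$$\oint_{|p|=r}fg^*\,dp=-\int_{-r}^r\big(f_+\overline{g_-}-f_-\overline{g_+}\big)\,dp.\tag{3.1}$$
*If $f$ is admissible and $f=O(1/p)$, then $\int_{\mathbb R} f_+\overline{f_-}\,dp\le0$.*

*Proof.* Apply Cauchy's theorem to $fg^*$ in each half-disc. In the upper one, $fg^*$ jumps on the curves $\xi$ and $-\bar\xi$. The jump times $dp$ on $\xi$ is
$$\beta(\xi)\xi'\,f(-\bar\xi)\,\overline{g(\bar\xi)}\,ds .$$
Reflection exchanges left and right, so the corresponding quantity on $-\bar\xi$ is
$$\overline{\beta(-\xi)\xi'}\,f(-\bar\xi)\,\overline{g(\bar\xi)}\,ds.$$
These cancel by (2.4). The lower half-disc is treated in the same way.

The residues of $fg^*$ at $P_\nu$ and $Q_\nu$ are $E^0_\nu f(Q_\nu)g^*(P_\nu)$ and its negative. Adding the two half-discs gives (3.1).

For the last assertion take $g=f$, use only the upper half-disc, and let $r\to\infty$. The residues with $\nu\ne\nu^*$ cancel in pairs, which leaves
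$$\int f_+\overline{f_-}\,dp=-2\pi\sum_{\nu=\nu^*}iE^0_\nu\,|f(Q_\nu)|^2\le0.\qquad∎$$

**Proposition 3.** *Let $f,g$ be admissible, with $f=1+O(1/p)$ and $g=g_{-1}p+g_0+g_1/p+O(|p|^{-2})$. Then*
$$2\pi|\{g,m\}|\le\int|Rg|_{V^{-1}}\,|f_-|_V\,d\lambda+\|Rg\|_{V^{-1}}\|Rf\|_{V^{-1}}.\tag{3.2}$$

*Proof.* The function $d=m-f$ is admissible and $O(1/p)$, and $d_+=Vd_--Rf$. On each fibre,
$$\operatorname{Re}(d_+,d_-)_\lambda\ge\tfrac12|d_-|_V^2-\tfrac12|Rf|^2_{V^{-1}}.$$
Lemma 2 therefore gives $\|d_-\|_V\le\|Rf\|_{V^{-1}}$. By (3.1), the relation $m_+=Vm_-$ and the self-adjointness of $V$,
$$-2\pi i\{g,m\}=\lim_{L\to\infty}\int_{-L}^L(Rg,m_-)_\lambda\,d\lambda .$$
Insert $m_-=f_-+d_-$ and apply the Cauchy–Schwarz inequality. ∎

The next lemma removes the $x$-derivative from (2.6). Its proof needs no regularity in $x$ beyond (F2).

**Lemma 4.** *For fixed $t$ and all but countably many $x$,*
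$$mm^*=1-\frac{u}{2p^2}+O(|p|^{-3}).\tag{3.3}$$

*Proof.* Let $h=(x'-x)/\sqrt3$. All conditions on $me^{i\varphi}$ are independent of $x$. Hence $e^{ihp}m(x',p)$ is admissible at $x$ and has zero residual, and (3.1) gives
$$\oint_{|p|=r}e^{ihp}\,m(x',p)\,m^*(x,p)\,dp=0.\tag{3.4}$$
Taking $x'=x$ gives $\overline{m_1}=-m_1$.

Let $C(x)$ be the best constant in the remainder of (2.6), outside a fixed large disc. The graph of $x\mapsto(m_2(x),C(x))$ has at most countably many isolated points. For every other $x$ there is a sequence $x'\to x$, $x'\ne x$, along which $m_2(x')\to m_2(x)$ and $C(x')$ stays bounded. Along this sequence, (3.4) with $r=1/|h|$ yields
$$m_1(x')-m_1(x)+ih\big(m_2(x')+m_1(x')\overline{m_1(x)}+\overline{m_2(x)}\big)=O(h^2).$$
Divide by $h$, pass to the limit and use (2.6). The result is $u=-2(m_2+|m_1|^2+\overline{m_2})$, which is (3.3). ∎

## 4. Reflectionless solutions

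Let $\mathcal K$ be the compact set of tuples $E=(E_\nu)$ of points of the Riemann sphere such that $E_{\nu^*}=-\overline{E_\nu}$ for all $\nu$, and $iE_\nu\in[0,\infty]$ when $\nu=\nu^*$. For $E\in\mathcal K$ we seek
$$\phi(p)=1+\sum_\nu\frac{y_\nu}{p-P_\nu},\qquad y_\nu=E_\nu\,\phi(Q_\nu).\tag{4.1}$$
When $E_\nu=\infty$, the condition means $\phi(Q_\nu)=0$.

A solution $\phi_h=O(1/p)$ of the homogeneous system satisfies $\int|\phi_h|^2\le0$, by the residue calculation in Lemma 2. Indices with $E_\nu=\infty$ contribute no residue to that calculation. Thus $\phi_h=0$, and (4.1) is uniquely solvable on all of $\mathcal K$.

By Cramer's rule, the $y_\nu$ are holomorphic near $\mathcal K$ in the product of spheres. In particular, they are bounded and Lipschitz on $\mathcal K$ in the chordal metric.

The residues of $\phi\phi^*$ sum to zero, so we can define a Lipschitz function $U$ on $\mathcal K$ by
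$$\phi\phi^*=1-\frac{U(E)}{2p^2}+O(|p|^{-3}).\tag{4.2}$$

Let a dot denote the vector field $\frac i{\sqrt3}\sum_\nu(Q_\nu-P_\nu)E_\nu\partial_{E_\nu}$. Then
$$|\dot y_\mu|\lesssim\sum_\nu\min\{|E_\nu|,|E_\nu|^{-1}\}.\tag{4.3}$$
For real $p_0$ put
$$\phi_0=\phi,\qquad\phi_1=(p-p_0)\phi-i\sqrt3\,\dot\phi.\tag{4.4}$$
For finite $E$, differentiating (4.1) shows that $\operatorname{Res}_{P_\nu}\phi_j=E_\nu\phi_j(Q_\nu)$ for $j=0,1$. Cancellation of residues then gives
$$\{\phi_j,\phi\}=0,\qquad j=0,1.\tag{4.5}$$

For $j=1$ this says $U=-2i\sqrt3\sum\dot y_\nu$. Suppose that each $E_\nu$ is a constant multiple of $e(Q_\nu,P_\nu)$. Then the dot is $\partial_x$, so this is the reconstruction formula (2.6) for reflectionless data. Hence $U$ is the exact multi-soliton of [1, Lemma 11.1]. Jacobi's formula gives
$$\partial_x\log\det\big(I-[E_\mu/(Q_\mu-P_\nu)]\big)=-\tfrac i{\sqrt3}\textstyle\sum y_\nu .$$
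Therefore (1.2) is the function $U$ for the triples of velocity $c$, with constants $\kappa_\nu^+$.

## 5. Factorization

Ordered pairs of distinct points in a fibre with $|\lambda|<1$ are parametrized by $\theta\in\mathbb R/2\pi\mathbb Z$, $\theta\notin\frac\pi3\mathbb Z$, through
$$\mathsf p(\theta)=\cos(\theta+\tfrac{2\pi}3),\qquad\mathsf q(\theta)=\cos(\theta-\tfrac{2\pi}3),\qquad\lambda=\cos3\theta.$$
The phase is $\Theta=\varphi(\mathsf q)-\varphi(\mathsf p)=(x-t\cos\theta)\sin\theta$, and
$$\Theta'=x\cos\theta-t\cos2\theta=-2t(\cos\theta-z_+)(\cos\theta-z_-),\qquad z_\pm=\tfrac14\big(\zeta\pm\sqrt{\zeta^2+8}\big).$$

Let $\mathcal S$ consist of the multiples of $\pi/6$, the real zeros of $\Theta'$, and their images under $\theta\mapsto4\pi/3-\theta$. This set has at most 20 points. It is the full preimage of $\Sigma=\mathsf q(\mathcal S)$. Put
$$\ell(\theta)=\operatorname{dist}(\theta,\mathcal S),\qquad\sigma(\theta)=\operatorname{dist}(\theta,\tfrac\pi3\mathbb Z).$$
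Then $\ell\le\sigma\asymp\sqrt{1-\lambda^2}$.

Each of $\Theta',\mathsf p',\mathsf q'$ is a constant times a product of at most four factors $\sin\frac{\theta-z}2$ with $\operatorname{Re}z\in\mathcal S$. Since $|\cot(a+ib)|\le1/|\sin a|$, the addition formula gives, uniformly in $\zeta\in\mathbb R$,
$$\frac{A(\theta+z)}{A(\theta)}=1+O\Big(\frac{|z|}{\ell(\theta)}\Big)\qquad\text{for }A\in\{\Theta',\mathsf p',\mathsf q'\},\ z\in\mathbb C,\ |z|\le2\ell(\theta).\tag{5.1}$$
In particular $|A^{(j)}|\lesssim\ell^{-j}|A|$, and $\operatorname{dist}(\mathsf q(\theta),\Sigma)\asymp\ell\,|\mathsf q'|$.

Let $q\in(-1,1)\setminus\Sigma$. The other two points of its fibre are the points $\mathsf p(\theta)$ with $\mathsf q(\theta)=q$. Split them into sets $N^+(q)$ and $N^-(q)$ according to the sign of $\Theta'(\theta)/\mathsf p'(\theta)$.

By Lemma 1 there is a unique vector $a_q^-$, supported on $\{q\}\cup N^-$, such that $a^-_q(q)=1$ and $Va_q^-$ vanishes on $N^-$. Then
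$$Va_q^-=D(q)\,a_q^+,\qquad D(q)=\frac{\det V_0|_{N^-\cup\{q\}}}{\det V_0|_{N^-}}>0,\tag{5.2}$$
where $a_q^+$ is supported on $\{q\}\cup N^+$ and $a_q^+(q)=1$. An empty determinant equals 1.

The function $D$ depends on $(x,t)$ only through $\zeta$. On each arc of the complement of $\mathcal S$, the functions $D(\mathsf q)^{\pm1}$ and $e^{-i\Theta}a^\pm_{\mathsf q}(\mathsf p)$ belong to a fixed finite subset of $\mathcal R$. Being a Schur complement, $D$ lies between the extreme eigenvalues of $V_0$.

For $|q|>1$ put $D=1$ and $a^\pm_q=1$. Define
$$\delta(p)=\delta_\zeta(p)=\exp\Big(\frac1{2\pi i}\int_{-1}^1\frac{\log D(q)}{q-p}\,dq\Big).\tag{5.3}$$
Then $\delta\delta^*=1$, $\delta_+=D\delta_-$ and $|\delta_-|^2=1/D$.

For a function $f$ on $\mathbb R$, set
$$(W_\pm f)(p)=\sum_{q\in\mathbb R:\,T(q)=T(p)}a_q^\pm(p)\,\delta_\pm(q)\,f(q).$$
The supports of $a_q^+$ and $a_q^-$ meet only at $q$, so $|\delta_-(q)a_q^-|_V^2=1/|T'(q)|$. With (5.2) and the triangle inequality, this gives
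$$W_+=VW_-,\qquad|W_-f|_V\le\sqrt3\,|f|_\lambda.\tag{5.4}$$
The constant in (5.4) is unaffected by the degeneration of $V$.

Put $\Omega(p)=(1-T(p)^2)/(p+i)^6$.

**Lemma 5.** *In the upper half-plane, $|\delta|^{\pm1}\lesssim|\Omega|^{-K_0/2}$. Moreover,*
$$|\partial_\theta^j\,\delta_\pm(\mathsf q(\theta))|\lesssim\sigma^{-K_0-1}\ell^{-j},\qquad j\ge0.$$

*Proof.* The function $2\log|\delta|$ is the Poisson integral of $\log D$, and $|\log D|\le C-K_0\log|\Omega|$ on $\mathbb R$. This gives the first bound.

For the second, let $q=\mathsf q(\theta)$ and $d=\operatorname{dist}(q,\Sigma)$. Put $L(q)=1+\sum\log_+(1/|q-q_*|)$, where the sum is over $q_*=\pm1,\pm\frac12$. Since $D$ is locally one of finitely many units of $\mathcal R$, we have $|\partial_q^j\log D|\lesssim L(q)d^{-j}$ within distance $d/2$ of $q$.

Split the Cauchy integral with a smooth cutoff at scale $d$. For $j\ge1$, the $j$th derivative of the near part is $O(L(q)d^{-j})$ by scaling. That of the far part is bounded by a constant times
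$$\int_{|s-q|>d/4}L(s)\,|s-q|^{-j-1}\,ds\lesssim L(q)\,d^{-j}.$$
Now exponentiate, and use $L(q)\lesssim\log(1/\sigma)$, $d\asymp\ell|\mathsf q'|$ and (5.1). ∎

## 6. Choice of scales

Set $p_0=-\frac12$ if $x\ge0$, and $p_0=\frac12$ otherwise. Put
$$\rho=\min\{1,\ ||\zeta|-1|^{1/2}+t^{-1/3}\},\qquad H=t^{-1/2}\rho^{-1/2-\epsilon}.$$
Since $t\rho^3\ge1$,
$$H\le\rho^{1-\epsilon},\qquad t^{-1}\le\rho^2H,\qquad t^{-2/3}\le\rho H.\tag{6.1}$$
The right side of (1.3) is comparable to $H\rho^{1-\epsilon}$.

For $a\in\mathcal S$ define a width
$$\eta_a=\max\Big\{\rho^2H,\ \rho^{-\epsilon}\min_{j=1,2,3}|\Theta^{(j)}(a)|^{-1/j}\Big\},$$
and put
$$q_a=\mathsf q(a),\quad h_a=\eta_a(|\mathsf q'(a)|+\eta_a),\quad\hat h_a=\eta_a(|\mathsf q'(a)|+\eta_a)^{1/2},\quad \varrho_a=|q_a-p_0|+\rho+h_a.$$

**Lemma 6.** *For all $a\in\mathcal S$,*
$$h_a\lesssim\hat h_a\lesssim\eta_a\lesssim H,\qquad h_a\varrho_a^2\lesssim H\rho^{2-2\epsilon},\qquad\hat h_a\varrho_a\lesssim H\rho^{1-\epsilon}.$$

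*Proof.* It suffices to show that each $a$ satisfies one of the following.

- (A) $\eta_a\lesssim H$ and $|q_a-p_0|\lesssim\rho$.
- (B) $\eta_a\lesssim\rho^{1/2}H$ and $|\mathsf q'(a)|\lesssim\rho^2$.
- (C) $\eta_a\lesssim\rho^2H$.

Indeed, in case (A) we have $\varrho_a\lesssim\rho^{1-\epsilon}$. In case (B) we have $|\mathsf q'(a)|+\eta_a\lesssim\rho^{3/2-\epsilon}$. In all cases $\varrho_a\lesssim1$.

For $t\geq 0$ and $(x,t)\neq0$, the functions $\Theta'$ and $\Theta''$ have a common zero only when $|x|=t$. So if $\zeta$ stays a fixed distance from $\pm1$, compactness gives $|\Theta'|+|\Theta''|\gtrsim|x|+t$. Then $\rho\asymp1$ and (A) holds.

By the symmetry $(x,\theta)\mapsto(-x,\theta+\pi)$, it remains to treat $\zeta$ close to 1. Then $z_+=1+O(\rho^2)$ and $z_-=-\frac12+O(\rho^2)$. There are four kinds of points in $\mathcal S$.

If $a=4\pi/3+O(\rho)$, then $|\Theta''(a)|\asymp t$ and (A) holds.

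If $a=2\pi/3+O(\rho^2)$, then $|\Theta''(a)|\asymp t$ and (B) holds.

If $a$ is a multiple of $\pi/6$ other than $0,2\pi/3,4\pi/3$, then $|\Theta'(a)|\asymp t$. So (C) holds, because $t^{-1}\le t^{-1/2}\rho^{3/2}$.

Finally, if $a=O(\rho)$, then
$$\Theta'(a)=t\big(\zeta-1+O(a^2)\big),\qquad|\Theta''(a)|\asymp t|a|,\qquad|\Theta'''(a)|\asymp t.$$
Use $j=3$ if $\rho\le2t^{-1/3}$. Use $j=2$ if $|a|\ge c_0\rho$, where $c_0$ is a small constant. In the remaining case $|\Theta'(a)|\gtrsim t\rho^2\ge(t\rho)^{1/2}$, and we use $j=1$. Each time the minimum in $\eta_a$ is $O((t\rho)^{-1/2})$, so (A) holds. ∎

For $\theta\notin\mathcal S$, let $a$ be a nearest point of $\mathcal S$, and put
$$y=\ell(\theta)/\eta_a,\qquad\Lambda=\ell(\theta)\,|\Theta'(\theta)|.$$
The next lemma shows that oscillation, together with vanishing at $\mathcal S$, absorbs any fixed power of $1/\sigma$.

**Lemma 7.** *For each positive integer $K$ there are integers $M,N>K$, depending only on $K$ and $\epsilon$, such that*
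$$\sigma^{-K}\min(1,y)^N(1+\Lambda)^{-M}\lesssim\rho\,\min(y,y^{-2}).\tag{6.2}$$

*Proof.* By (5.1) and Cauchy's estimates, $\Lambda\gtrsim|\Theta^{(j)}(a)|\ell^j$ for $j=1,2,3$. Hence
$$\Lambda\gtrsim\rho^{-\epsilon}\min(y,y^3).\tag{6.3}$$
We claim also that
$$\sigma^{-1}\lesssim\rho^{-5}(1+\Lambda)\min(1,y)^{-2}.\tag{6.4}$$

This is clear if $\sigma\ge c_0\rho^2$, for a small constant $c_0$. If $\rho\le2t^{-1/3}$, then $\eta_a\gtrsim\rho^3$, and (6.4) follows from $\sigma\ge y\eta_a$.

Otherwise $||\zeta|-1|\ge\rho^2/4$ and $\sigma<c_0\rho^2$. At multiples of $\pi/3$ we have $|\Theta'|\ge\frac12||x|-t|$, and everywhere $|\Theta''|\le|x|+2t$. Thus $|\Theta'(\theta)|\gtrsim t\rho^2$. Since $\eta_a^2\ge\rho^3/t$,
$$\sigma^{-1}\le\ell^{-1}=\frac{\ell}{(y\eta_a)^2}\le\frac{t\ell}{\rho^3y^2}\lesssim\frac{\Lambda}{\rho^5y^2}.$$
This proves (6.4).

Take an integer $n\ge(5K+1)/\epsilon$, and set $M=K+n$ and $N=2K+3n+1$. Then (6.2) follows from the $K$th power of (6.4) and the $n$th power of (6.3). ∎

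## 7. The test functions

From now on $\phi_0,\phi_1$ are the functions (4.4) for the tuple
$$E_\nu=E^0_\nu\,\delta_\zeta(Q_\nu)/\delta_\zeta(P_\nu).\tag{7.1}$$
It lies in $\mathcal K$ because $\delta\delta^*=1$. The products $\delta\phi_j$ satisfy (2.5). By Lemma 5,
$$|E_\nu|\asymp\exp\big(-t(\zeta-\zeta_\nu)\operatorname{Im}(Q_\nu-P_\nu)/\sqrt3\big).\tag{7.2}$$
When $\rho$ is small, $\zeta$ is separated from $\mathcal V$, so the right side of (4.3) is exponentially small in $t$. Thus, in all cases,
$$|\phi_0(p)|\lesssim1,\qquad|\phi_1(p)|\lesssim|p-p_0|+\rho\qquad(p\in\mathbb R).\tag{7.3}$$
All derivatives of $\phi_0,\phi_1$ are uniformly bounded on $[-1,1]$.

Let $b(p)=\prod(p-z)/(p-\bar z)$, where $z$ runs over those $P_\nu$ and $Q_\nu$ that lie in the upper half-plane. With $N$ to be fixed below, define in that half-plane
$$g^+(p)=\prod_{a\in\mathcal S}\Big[1-\frac{b(p)}{b(q_a)}\Big(\frac{ih_a}{p-q_a+ih_a}\Big)^4\Big]^N,\qquad w(p)=\frac{b(p)\,\Omega(p)^{K_0+1}}{(p+i)^3}.$$
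Put $g^-=(g^+)^*$. At the zeros of $b$ we have $g^+=1$ and $w=0$. In the respective closed half-planes,
$$|g^\pm-1|\lesssim\sum_a\big(1+|p-q_a|/h_a\big)^{-4}.\tag{7.4}$$

On $[-1,1]$, the $i$th derivative of the bracket indexed by $a$ is
$$O\big(|p-q_a|^{-i}\min(1,|p-q_a|/h_a)\big),\qquad i\ge0.$$
If $a$ is nearest to $\theta$ and $y\le1$, then $|\mathsf q(\theta)-q_a|\le yh_a$. Therefore
$$|\partial_\theta^i\,g^\pm(\mathsf q(\theta))|\lesssim\min(1,y)^N\,\ell^{-i}.\tag{7.5}$$

**Proposition 8.** *For a suitable fixed $N$ and all large $t$, there are admissible functions $f_0,f_1$ with $f_j=\delta\phi_j+O(|p|^{-3})$ at infinity and*
$$\big|(f_j)_\pm-W_\pm(g^\pm\phi_j)\big|\le|\Omega|^{K_0+1}\,\mathcal E\quad\text{on }\mathbb R,$$
*where the function $\mathcal E\geq0$ satisfies*
$$\|\mathcal E\|_{L^1}\lesssim\rho H,\qquad\|\mathcal E\|_{L^2}\lesssim\rho H^{1/2}.\tag{7.6}$$

*Proof.* We construct $f_j$ in the upper half-plane. The construction in the lower one is the same, with $g^-$, $w^*$, $\gamma^-$ and negative frequencies. All corrections will vanish at the points $P_\nu,Q_\nu$, so (2.5) will be preserved.

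*Step 1: decomposition.* Take a smooth Whitney partition of unity $\{\chi_I\}$ on the complement of $\mathcal S$. Here $I$ is an arc with centre $\theta_I$ and length $c_1\ell_I$, where $c_1$ is a small constant. A subscript $I$ denotes evaluation at $\theta_I$. The arcs have bounded overlap, $|\chi_I^{(i)}|\lesssim\ell_I^{-i}$, and boundedly many $\ell_I$ lie in each dyadic range. By (5.1), the functions $\Theta'$, $\mathsf p'$, $\sigma$ and $\ell$ vary by at most a factor 2 on $I$.

We have $W_+(g^+\phi_j)=\delta_+g^+\phi_j+\sum_IG_I$, where $G_I$ is supported in $\mathsf p(I)$ and
$$G_I(\mathsf p(\theta))=\chi_I(\theta)\,a^+_{\mathsf q}(\mathsf p)\,(\delta_+g^+\phi_j)(\mathsf q),\qquad\theta\in I.$$
By the definition of $N^+$, the function $G_I$ vanishes unless $\Theta'/\mathsf p'>0$ on $I$.

Put $L_I=\ell_I|\mathsf p'(\theta_I)|\le\ell_I$ and $z=(p-\mathsf p(\theta_I))/L_I$. By (5.1), Lemma 5 and (7.5),
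$$G_I/w=\sigma_I^{-K}\min(1,y_I)^N\,A(z)\,e^{i\Lambda_I\Psi(z)}.$$
Here $A$ is supported in $[-1,1]$. On its support $\Psi$ is real and $\Psi'\asymp1$. The functions $A$ and $\Psi'$ are uniformly bounded together with each of their derivatives.

The integer $K\ge K_0$ depends only on $V_0$. It depends neither on $N$ nor on the number of derivatives. Fix $M,N$ by applying Lemma 7 to this $K$.

*Step 2: analytic approximation.* Let $\widehat G(\tau)=\int A\,e^{i\Lambda_I\Psi-i\tau z}\,dz$. For $\tau\le1$ we have $\Lambda_I\Psi'-\tau\gtrsim\Lambda_I+|\tau|$ whenever the right side is large. Integration by parts shows that, for $\tau\le1$, the function $\widehat G$ and its first two derivatives are $O((1+\Lambda_I+|\tau|)^{-M-2})$.

Multiply $\widehat G$ by a fixed smooth function that equals 0 for $\tau\le0$ and 1 for $\tau\ge1$, and invert the Fourier transform. After restoring the prefactor we obtain a function $\Phi_I$ that is bounded and analytic in the upper half-plane and continuous up to $\mathbb R$. By Lemma 7,
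$$|\Phi_I-G_I/w|\lesssim\varepsilon_I\,(1+|z|)^{-2}\ \text{ on }\mathbb R,\qquad\varepsilon_I:=\rho\min(y_I,y_I^{-2}).$$
Summing over dyadic ranges and using $\eta_a\lesssim H$, we get
$$\sum_I\varepsilon_I\lesssim\rho,\qquad\sum_I\varepsilon_IL_I^{1/2}\lesssim\rho H^{1/2},\qquad\sum_I\varepsilon_IL_I\lesssim\rho H.\tag{7.7}$$

Since $N>K$ and $\sigma_I\ge\ell_I$, the series $\sum\sup|G_I/w|$ converges for each fixed $(x,t)$. By the maximum principle, $\Phi=\sum\Phi_I$ converges uniformly in the closed half-plane. Put
$$\tilde f=\delta g^+\phi_j+w\Phi .$$
This function is bounded near every real point, because $g^+$ vanishes to order at least $N$ at the zeros of $\Omega$. By (7.7), it satisfies the required approximation on $\mathbb R$.

On $\mathbb R$ we have $|w\Phi|\le\sum|G_I|+C\lesssim|\Omega|^{-K}$. The maximum principle, applied to $\Omega^Kw\Phi$, extends this bound to the half-plane. With Lemma 5 it follows that
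$$|\tilde f(-\bar p)|\lesssim1+|p|\qquad(p\in\gamma^+).\tag{7.8}$$

*Step 3: the jump on $\gamma^+$.* Let $\mathcal C$ be the Cauchy integral over $\gamma^+$, and set $f_j=\tilde f+w\,\mathcal C\psi$. Condition (2.3) becomes
$$\psi(p)=\frac{\beta(p)}{w(p)}\,\big(\tilde f+w\,\mathcal C\psi\big)(-\bar p),\qquad p\in\gamma^+.\tag{7.9}$$
On $\gamma^+$ we have $1/|w|\lesssim(1+|p|)^3$. The curves $\gamma^+$ and $-\overline{\gamma^+}$ are at distance $\sqrt3$.

Use the norm $\sup_se^{ts}|\psi(\xi(s))|$. By (2.4) and (7.8), the inhomogeneous term of (7.9) is $O(1)$ and the linear operator in it has norm $O(1/t)$. So for large $t$ there is a solution with $|\psi(\xi(s))|\lesssim e^{-ts}$.

For fixed $(x,t)$, equation (7.9) and Cauchy's estimates show that $\psi$ is smooth, with a derivative that is $O(1/s)$ at $s=0$ and exponentially small at infinity. Hence $\mathcal C\psi$ has continuous boundary values, is bounded at infinity, and grows at most logarithmically at $-\sqrt3/2$. Thus $f_j$ is admissible. By (7.4), $f_j=\delta\phi_j+O(|p|^{-3})$.

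For real $p$,
$$|\mathcal C\psi(p)|\lesssim\int_0^\infty\frac{e^{-ts}\,ds}{s+|p+\sqrt3/2|}.$$
So $(p+i)^{-3}\mathcal C\psi$ has $L^2$ norm $O(t^{-1/2})$ and $L^1$ norm $O(t^{-1}\log t)$. By (6.1), both are within the bounds (7.6). ∎

## 8. Proof of the Theorem

### 8.1. The residuals

Put $\varpi(p)=1+|1-p^2|^{-1/4}$ and
$$\Xi_j=|g^+-g^-|\,|\phi_j|+\mathcal E/\varpi .$$
Let $\Delta_\pm=(f_j)_\pm-W_\pm(g^\pm\phi_j)$. By (5.4),
$$Rf_j=VW_-\big((g^+-g^-)\phi_j\big)+\Delta_+-V\Delta_- .$$
In Proposition 8, the factor $|\Omega|^{K_0}$ absorbs $\|V^{\pm1}\|$, and the remaining factor satisfies $|\Omega|\lesssim1/\varpi$. Using (5.4) and (7.3), we obtain
$$|Rf_j|_{V^{-1}}\lesssim|\Xi_j|_\lambda,\qquad|(f_0)_-|_V\lesssim|1|_\lambda+|\Xi_0|_\lambda .$$

On a three-point fibre, $1/|T'(p)|=\frac13\sqrt{(1-p^2)/(1-\lambda^2)}$. It follows that, on every fibre,
$$|\Xi_j|_\lambda\,|1|_\lambda\lesssim\sum_{T(p)=\lambda}\frac{\varpi(p)\,\Xi_j(p)}{|T'(p)|}.$$
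Proposition 3, with $f=f_0$ and $g=f_j$, now gives
$$|\{f_j,m\}|\lesssim\|\varpi\,\Xi_j\|_{L^1}+\|\Xi_j\|_{L^2}\|\Xi_0\|_{L^2}.$$

Since $1-q_a^2=\mathsf q'(a)^2$,
$$\int\big(1+|p-q_a|/h_a\big)^{-3}\varpi\,dp\lesssim h_a\,(h_a+1-q_a^2)^{-1/4}\asymp\hat h_a .$$
Also $|p-p_0|+\rho\le\varrho_a(1+|p-q_a|/h_a)$. Combining these with (7.3), (7.4), (7.6) and Lemma 6 yields
$$\|\varpi\,\Xi_0\|_{L^1}+\|\Xi_0\|^2_{L^2}\lesssim H,$$
$$\|\varpi\,\Xi_1\|_{L^1}\lesssim\sum_a\hat h_a\varrho_a+\rho H\lesssim H\rho^{1-\epsilon},\qquad\|\Xi_1\|_{L^2}^2\lesssim\sum_ah_a\varrho_a^2+\rho^2H\lesssim H\rho^{2-2\epsilon}.$$
Consequently
$$|\{f_0,m\}|\lesssim H,\qquad|\{f_1,m\}|\lesssim H\rho^{1-\epsilon}.\tag{8.1}$$

### 8.2. Comparison with the reflectionless solution

At infinity, write
$$\phi=1+\frac{b_1}{p-p_0}+O(|p|^{-2}),\qquad\frac m\delta-\phi=\frac{d_1}{p-p_0}+\frac{d_2}{(p-p_0)^2}+O(|p|^{-3}).$$
Since $\delta\delta^*=1$, we have $\{f_j,m\}=\{\phi_j,m/\delta\}$. By (4.5),
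$$\{f_0,m\}=\bar d_1,\qquad\{f_1,m\}=\bar d_2+b_1\bar d_1 .$$

The coefficient of $(p-p_0)^{-2}$ in $mm^*-\phi\phi^*$ is $2\operatorname{Re}(\bar d_2+b_1\bar d_1)+|d_1|^2$. By (3.3) and (4.2), it also equals $-\frac12(u-U(E))$. Using (8.1) and $H\le\rho^{1-\epsilon}$, we conclude that, for all but countably many $x$,
$$|u(x,t)-U(E)|\le4|\{f_1,m\}|+2|\{f_0,m\}|^2\lesssim H\rho^{1-\epsilon}.\tag{8.2}$$

### 8.3. Separation of the solitons

We claim that, uniformly in $x$,
$$U(E)=\sum_{c\in\mathcal V}u_c(x,t)+O(1/t).\tag{8.3}$$
Fix $\tau_0>0$ smaller than half the distance between any two points of $\mathcal V\cup\{\pm1\}$. Suppose $|\zeta-\zeta_\nu|\ge\tau_0$. By (7.2), $E_\nu$ is then exponentially close to $0$ if $\zeta>\zeta_\nu$, and to $\infty$ if $\zeta<\zeta_\nu$.

Setting $E_\nu=0$ deletes the index $\nu$ from (4.1). Now set $E_\nu=\infty$ on a $*$-invariant set of indices, and let $B=\prod(p-Q_\nu)/(p-P_\nu)$ be the product over that set. By uniqueness, $\phi=B\tilde\phi$, where $\tilde\phi$ solves (4.1) for the remaining indices, with constants $E_\mu B(Q_\mu)/B(P_\mu)$. Since $BB^*=1$, the functions $\phi$ and $\tilde\phi$ give the same value of $U$. In particular, $U=0$ when every $E_\nu$ is $0$ or $\infty$.

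As $U$ is Lipschitz, each $u_c$ is exponentially small when $|\zeta-c|\ge\tau_0$. For the same reason, (8.3) holds when $\operatorname{dist}(\zeta,\mathcal V)\ge\tau_0$.

Suppose now that $|\zeta-c|<\tau_0$ for some $c\in\mathcal V$. Up to an exponentially small error, $U(E)$ is the value of $U$ for the triples of velocity $c$, with constants
$$E_\nu^0\,\frac{(\delta_\zeta B_c)(Q_\nu)}{(\delta_\zeta B_c)(P_\nu)}.$$
It remains to replace $\delta_\zeta$ by $\delta_c$.

For these $\zeta$, the real zeros of $\Theta'$ are simple, depend smoothly on $\zeta$, and stay away from $\frac\pi3\mathbb Z$. So the functions $\log D$ for $\zeta$ and for $c$ agree outside a set of measure $O(|\zeta-c|)$, and both are bounded on that set. Hence $\delta_\zeta/\delta_c=1+O(|\zeta-c|)$ at every $P_\nu$ and $Q_\nu$.

By (7.2), the replacement therefore moves the constants by a chordal distance
$$O\big(|\zeta-c|\,e^{-c_2t|\zeta-c|}\big)=O(1/t),$$
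for some $c_2>0$. After the replacement the value of $U$ is $u_c$, by §4. This proves (8.3).

By (6.1), (8.2) and (8.3), the estimate (1.3) holds for all but countably many $x$. Both sides of (1.3) are continuous in $x$, so it holds for all $x$. This also proves the upper bound in (1.4).

### 8.4. Sharpness

This is the only place where an earlier asymptotic result is used. By [1, Theorem 2.2], on each compact interval $\mathcal I\subset(1,\infty)\setminus\mathcal V$,
$$u=t^{-1/2}A(\zeta)\cos\alpha(\zeta,t)+O(t^{-1}\log t).$$
Let $k_1(\zeta)$ be the saddle point on the unit circle with $\frac\pi2<\arg k_1<\frac{2\pi}3$. The amplitude $A$ is continuous, and it is nonzero wherever $r_1(k_1)\ne0$. On an interval where $r_1(k_1)\ne0$, the phase is continuous in $\zeta$ and has the form $\alpha=t\alpha_0(\zeta)+O(\log t)$, with $\alpha_0'=\operatorname{Im}k_1>0$.

As $\zeta\downarrow1$ we have $k_1\to\omega$, and $r_1(\omega)\ne0$ by (F1). So we can choose $\mathcal I$ close to 1, of positive length, with $\min_{\mathcal I}|A|>0$. For every large $t$ there is $\zeta\in\mathcal I$ with $|\cos\alpha|=1$. All the $u_c$ are exponentially small there. This gives the lower bound in (1.4) and completes the proof. ∎
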